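\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{leftmargin=*,labelindent=0pt,label=(\roman*)}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nrem}{Remark}

\newcommand{\Diff}{\mathrm{Diff}^{+}}
\newcommand{\BDiff}{\mathrm{BDiff}^{+}}
\newcommand{\Homeo}{\mathrm{Homeo}^{+}}
\newcommand{\BHomeo}{\mathrm{BHomeo}^{+}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BSTop}{\mathrm{BSTop}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Zk}{\mathbf{Z}[\tfrac{1}{k}]}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}

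\begin{document}

\title{Exotic manifold bundles without a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krannich's theorem that connected sum with a homotopy sphere of order $k$ does not affect the characteristic classes of smooth oriented manifold bundles with $\bfZ[1/k]$-coefficients. In place of the theory of stable moduli spaces, we use classical smoothing theory and attach two cells to $\BSO(d)$. The argument applies in all degrees and to all closed connected oriented manifolds of dimension $d\ge5$.
\end{abstract}

\maketitle

Let $M$ be a closed oriented smooth $d$-manifold, and let $\Sigma$ be an element of order $k$ in Kervaire--Milnor's finite group $\Theta_d$ of homotopy spheres \cite{KM}. Krannich \cite{Krannich} compared the classifying spaces $\BDiff(M)$ and $\BDiff(M\sharp\Sigma)$ of the groups of orientation-preserving diffeomorphisms. For $M$ simply connected and $d=2n\ge6$, his main theorem connects them by a zig-zag that gives an isomorphism on $\Zk$-homology in degrees $*\le\frac{g(M)-3}{2}$. Here $g(M)$ is the largest number of copies of $S^n\times S^n$ that split off $M$ as connected summands. The hypotheses and the range are inherited from the work of Galatius--Randal-Williams \cite{GRWstable,GRWI,GRWII} on which the proof rests, and it is left open in \cite{Krannich} whether the range is needed.

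We give a simpler proof, in which none of these restrictions arise. Call a group \emph{$k$-finite} if it is finite and its order divides a power of $k$.

\begin{bigthm}\label{theorem:main}
Let $M$ be a closed, connected, oriented smooth manifold of dimension $d\ge5$, and let $\Sigma\in\Theta_d$ have order $k$. There are maps of spaces
\[\BDiff(M)\lla Z\lra\BDiff(M\sharp\Sigma)\]
whose homotopy fibres are path connected and have $k$-finite homotopy groups. Both maps induce isomorphisms on homology with $\Zk$-coefficients in all degrees.
\end{bigthm}

In particular, the two rings of characteristic classes with $\Zk$-coefficients are isomorphic. Integrally this can fail, as the examples in \cite{Krannich} show.

The idea is the following. Smooth structures on $M$ correspond to lifts of its topological tangent bundle to $\BSO(d)$, and the lifts for $M$ and $M\sharp\Sigma$ differ by a homotopy class of order $k$. This class extends over a mod $k$ Moore space. Coning off the Moore space makes the two lifts homotopic, and changes the homotopy groups of $\BSO(d)$ only by $k$-finite groups. The space $Z$ parametrises topological manifolds with two lifts that agree after coning off, and each of the two maps forgets one lift.

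\begin{nrem}\
\begin{enumerate}
\item The closest earlier work is that of Dwyer--Szczarba \cite{DS}. As explained in the introduction of \cite{Krannich}, it yields a comparison over $\Zk$ in all degrees for the \emph{identity components} of the diffeomorphism groups. The idea of combining smoothing theory with the inversion of primes is theirs, and the strategy of comparing two path components of a single space is that of \cite{Krannich}. What we add is the Moore space and the space of pairs of lifts. These treat the full diffeomorphism groups without any study of mapping class groups.
\item Our only input from manifold topology is smoothing theory as it stood in the 1970s (Theorem~\ref{theorem:smoothing}). It takes the place of the theorem of Galatius--Randal-Williams, and makes no comparison between the two classifying spaces by itself. The remaining steps of \cite{Krannich}, which concern tangential $n$-types, bordism groups, the components of a Thom spectrum and their stabilisers, are not needed.
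\end{enumerate}
\end{nrem}

\section{Spaces of lifts and smoothing theory}
This section records the classical facts that we use. Throughout, $M$, $d$, $\Sigma$, and $k$ are as in Theorem~\ref{theorem:main}, and $D\subset M$ is a fixed smoothly embedded $d$-disc.

\subsection{Obstruction theory}\label{section:obstruction}
Let $p\colon A\to B$ be a fibration between simply connected spaces, with fibre $T$. As $A$ is simply connected, the $d$th homotopy groups of all fibres, at all basepoints, are canonically identified with $\pi_dT$. For a map $s\colon K\to A$ from a CW-complex, we write
\[L(s)\coloneqq\{s'\colon K\to A\mid ps'=ps\}\]
for the space of lifts of $ps$.

A map $s\colon M\to A$ can be modified on $D$ by a class $\gamma\in\pi_dT$. The result is a lift $s+\gamma\in L(s)$ which agrees with $s$ outside $D$, and whose restriction to $D$ glues with $s|_D$ to a sphere representing $\gamma$ in the total space $(ps|_D)^*A\simeq T$. This determines $s+\gamma$ up to a path in $L(s)$.

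The following is the Hopf--Eilenberg classification theorem for lifts (see \cite[Ch.\,VI.6]{Whitehead}, or \cite[\S\S36--37]{Steenrod} for fibre bundles).

\begin{thm}\label{theorem:difference}
Suppose that $T$ is $(d-1)$-connected. Any two maps $s,s'\colon K\to A$ with $ps=ps'$ have a primary difference $\delta(s,s')\in\oH^d(K;\pi_dT)$, which is natural in $K$ and satisfies $\delta(s',s)=-\delta(s,s')$. If $\dim K\le d$, then it induces a bijection
\[\delta(s,-)\colon\pi_0L(s)\lra\oH^d(K;\pi_dT).\]
\end{thm}

When $K$ is a closed connected oriented $d$-manifold, we evaluate on the fundamental class and regard $\delta(s,s')$ as an element of $\pi_dT$. The difference cochain of $s$ and $s+\gamma$ takes the value $\gamma$ on $D$ and vanishes elsewhere, so
\begin{equation}\label{equation:difference}
\delta(s,s+\gamma)=\gamma.
\end{equation}

We also need a standard finiteness property of spaces of lifts (cf.\,\cite[Sec.\,2.2]{BKK}).

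\begin{lem}\label{lemma:acyclic}
Suppose that $K$ is a finite complex and that $T$ is simply connected with $k$-finite homotopy groups. Then each path component of $L(s)$ has $k$-finite homotopy groups and the $\Zk$-homology of a point.
\end{lem}
\begin{proof}
Since $L(s')=L(s)$ for $s'\in L(s)$, it suffices to treat the component of $s$. If $K$ is obtained from $K'$ by attaching a $j$-cell, then restriction $L(s)\to L(s|_{K'})$ is a fibration whose fibre over $s|_{K'}$ is equivalent to $\Omega^jT$. This gives exact sequences
\[\pi_{i+j}T\lra\pi_iL(s)\lra\pi_iL(s|_{K'})\quad\text{for }i\ge1,\]
so the first claim follows by induction on the number of cells. The universal cover of the component is therefore $\Zk$-acyclic, by the Hurewicz theorem modulo $k$-finite abelian groups \cite{Serre}. The degree of this cover is invertible in $\Zk$, so the transfer shows that the component is $\Zk$-acyclic too.
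\end{proof}

\subsection{Parametrised smoothing theory}
Let $E\to\BHomeo(M)$ be the universal oriented topological $M$-bundle. We denote its fibres by $E_x$ and identify the fibre over the basepoint $*$ with $M$. The vertical tangent microbundle is classified by a map $\tau\colon E\to\BSTop(d)$ to the classifying space of oriented topological $\mathbf{R}^d$-bundles. Let
\[q\colon A\lra\BSTop(d)\]
be any fibration modelling the forgetful map $\BSO(d)\to\BSTop(d)$, and let $F\simeq\Top(d)/\oO(d)$ be its fibre. Consider the space
\[\cM\coloneqq\{(x,s)\mid x\in\BHomeo(M),\ s\colon E_x\to A,\ qs=\tau|_{E_x}\},\]
topologised as a subspace of the bundle with fibres $\mathrm{Map}(E_x,A)$. If $N$ is a smooth manifold with the same underlying oriented topological manifold as $M$, then its tangent bundle gives a lift $s_N\colon M\to A$ of $\tau|_M$, well defined up to homotopy through lifts. We write $\cM_N\subset\cM$ for the path component of $(*,s_N)$. This applies to $N=M\sharp\Sigma$, which we view as $M$ with its smooth structure changed inside $D$.

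\begin{thm}[Morlet, Burghelea--Lashof, Kirby--Siebenmann]\label{theorem:smoothing}\
\begin{enumerate}
\item For every such $N$, the vertical tangent bundle of the universal smooth $N$-bundle induces a weak equivalence $\BDiff(N)\to\cM_N$.
\item There is an isomorphism $\Theta_d\cong\pi_dF$ such that, if $\sigma$ denotes the image of $\Sigma$, then $s_{M\sharp\Sigma}$ and $s_M+\sigma$ are homotopic through lifts of $\tau|_M$.
\end{enumerate}
\end{thm}

\begin{rem}
The sources are \cite[Essay V]{KS} and \cite{BL}; see also \cite{GLK} for the formulation in terms of moduli spaces. Part (i) is often stated on homotopy fibres over $\BHomeo(M)$, where it says equivalently that $\Homeo(N)/\Diff(N)$ maps by a weak equivalence onto a union of components of the space of lifts of $\tau|_M$. Part (ii) is the classification of smooth structures on $D$ relative to its boundary. Their isotopy classes form the group $\Theta_d$, and taking tangent bundles identifies this group with $\pi_dF$. Inserting such a structure into $M$ changes $s_M$ only over $D$, by the corresponding class.
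\end{rem}

\section{Coning off an exotic sphere}
We first factor $q$ so that the class $\sigma\in\pi_dF$ of Theorem~\ref{theorem:smoothing} comes from a fibre to which the results of Section~\ref{section:obstruction} apply. We then deduce Theorem~\ref{theorem:main}.

\subsection{Attaching two cells}
The order of $\Sigma$ enters only through the next lemma.

\begin{lem}\label{lemma:factorisation}
The model $q$ can be chosen to be a composition of fibrations
\[A\overset{p}{\lra}B\overset{r}{\lra}\BSTop(d),\]
with $B$ simply connected, such that the fibre $T\subset F$ of $p$ has the following properties:
\begin{enumerate}
\item $T$ is $(d-1)$-connected and has $k$-finite homotopy groups;
\item $\sigma\in\pi_dF$ is the image of a class $\gamma\in\pi_dT$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with any model $q_0\colon A_0\to\BSTop(d)$. As $k\sigma=0$, a representative of $\sigma$ extends over the Moore space $P=S^d\cup_ke^{d+1}$ to a map $P\to q_0^{-1}(*)\subset A_0$. Attach the reduced cone $CP$ along this map to obtain
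\[B_0\coloneqq A_0\cup_PCP=A_0\cup e^{d+1}\cup e^{d+2},\]
and extend $q_0$ to $B_0$ by sending the cone to $*$. Factor this extension as a homotopy equivalence $B_0\to B$ followed by a fibration $r$. Then factor $A_0\to B$ as a homotopy equivalence $A_0\to A$ followed by a fibration $p$. The map $A_0\to A$ lies over $\BSTop(d)$, so we may replace $q_0$ by $q\coloneqq rp$.

The new cells have dimension at least $d+1$, so $B$ is simply connected and $T$ is $(d-1)$-connected. The spaces $A\simeq\BSO(d)$ and $B$ have finitely generated homology in each degree, and $p$ is a $\Zk$-homology isomorphism because $P$ is $\Zk$-acyclic. By Serre's theorems for simply connected spaces \cite{Serre}, the homotopy groups of $A$ and $B$ are finitely generated, and $p$ induces an isomorphism between them after inverting $k$. Hence the groups $\pi_iT$ are finitely generated and vanish after inverting $k$, which proves (i).

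Finally, $p$ restricts to a fibration $F\to r^{-1}(*)$ with fibre $T$. The image of $\sigma$ in $\pi_d(r^{-1}(*))$ is zero, since it factors through $CP$. Exactness gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
Choose $q=rp$ and $\gamma$ as in Lemma~\ref{lemma:factorisation}. We use the notation of Section~\ref{section:obstruction} for the fibration $p$. Consider the space of pairs of lifts that agree in $B$,
\[W\coloneqq\{(x,s,s')\mid(x,s)\in\cM,\ (x,s')\in\cM,\ ps=ps'\}\subset\cM\times\cM,\]
with its two projections to $\cM$. Both are Serre fibrations. Indeed, any pullback of $E$ to a cube $I^m\times I$ is trivial, so the required lifting property is the homotopy lifting property of $p$ for $M\times I^m$. Since $ps=ps'$ implies $qs=qs'$, the fibre of either projection over $(x,s)$ is $L(s)$.

The function $\delta(s,s')\in\pi_dT$ is constant along paths in $W$. To see this, trivialise the oriented bundle $E$ along a path. The path becomes a pair of maps $M\times I\to A$ that agree in $B$, and their primary difference in $\oH^d(M\times I;\pi_dT)\cong\pi_dT$ restricts to the differences at both ends. Thus
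\[W_\gamma\coloneqq\{(x,s,s')\in W\mid\delta(s,s')=\gamma\}\]
is a union of path components of $W$, and the projections
\begin{equation}\label{equation:span}
\cM\lla W_\gamma\lra\cM
\end{equation}
are still Serre fibrations. Their fibres over a point $(x,s)$ are
\[\{t\in L(s)\mid\delta(s,t)=\gamma\}\quad\text{and}\quad\{t\in L(s)\mid\delta(s,t)=-\gamma\}.\]
By Theorem~\ref{theorem:difference}, each of these is exactly one path component of $L(s)$. By Lemma~\ref{lemma:acyclic}, it has $k$-finite homotopy groups and is $\Zk$-acyclic.

The point $(*,s_M,s_M+\gamma)$ lies in $W_\gamma$ by \eqref{equation:difference}. Let $Z$ be its path component. As $\gamma$ maps to $\sigma$, the modification $s_M+\gamma$, regarded as a lift along $q$, is $s_M+\sigma$. By Theorem~\ref{theorem:smoothing}(ii), the projections \eqref{equation:span} therefore restrict to Serre fibrations
\[\cM_M\lla Z\lra\cM_{M\sharp\Sigma}.\]
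These have the same fibres as \eqref{equation:span}, because those fibres are path connected. So both maps are $\Zk$-homology isomorphisms, by the Serre spectral sequence. After replacing $Z$ by a CW-approximation, we can lift them up to homotopy along the weak equivalences of Theorem~\ref{theorem:smoothing}(i) to $\BDiff(M)$ and $\BDiff(M\sharp\Sigma)$. This proves the theorem.\qed

\end{document}
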